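\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pfend}{\hfill\rule{0.2cm}{0.2cm}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Non blow-up criterion along a single particle trajectory for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $C^{1,\alpha}$ solution of the 3D Euler equations does not blow up near a fluid particle if the $L^3$ mean oscillation of the vorticity on small balls around this one particle has time integral less than $\var_*\alpha$, with $\var_*$ an absolute constant. The exponent $3$ and the order of the threshold are optimal. As a consequence, the blow-up set has measure zero if the vorticity belongs to $L^1_tL^3_x$.

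\noindent{\bf keywords:} Euler equations, local blow-up criterion, partial regularity
\end{abstract}

\section{Introduction}

We study the incompressible Euler equations in three dimensions,
\begin{equation}\label{euler}
\partial_tv+(v\cdot\nabla)v=-\nabla p,\qquad \nabla\cdot v=0,
\end{equation}
for the velocity $v$ and the pressure $p$. The vorticity is $\omega=\nabla\times v$. Classical solutions can develop singularities in finite time. This was proved by Elgindi \cite{elg} in the class $C^{1,\alpha}$, and the recent preprints \cite{oai,abc} treat smooth data.

By the theorem of Beale, Kato and Majda \cite{bkm}, a smooth solution in $\R^3$ can be continued as long as $\int\|\omega\|_{L^\infty}dt$ is finite. The $L^\infty$ norm was replaced by the $BMO$ norm in \cite{kt} and by the $\dot B^0_{\infty,\infty}$ norm in \cite{kot} (see \cite{ot} for bounded domains). Planchon \cite{pla} moved the supremum over the frequencies outside the time integral, under a smallness condition.

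A local version for isolated blow-up sets is due to Kim \cite{kim}. Chae and Wolf \cite{cw} proved that a $W^{2,q}$ solution, $q>3$, does not blow up inside a ball $B$ provided that
\begin{equation}\label{cwc}
v\in L^\infty_tL^2(B)\qquad\text{and}\qquad\int|\omega(t)|_{BMO(B)}\,dt<+\infty,
\end{equation}
and in \cite{cw2} they extended this to $C^{1,\alpha}$ solutions. For local criteria in terms of vortex lines or of the pressure see \cite{dhy,cc}. Condition \eqref{cwc} controls, at each time, the oscillation of $\omega$ at all points and all scales. We show that one moving point is enough, and that the scales may be examined one at a time.

Let $B(x,r)$ be the open ball with center $x$ and radius $r$, and let $B(r)=B(0,r)$. For a ball $B$ we write $f_B=\fint_Bf\,dx$ and
\[
\osc_q(f;B)=\Big(\fint_B|f-f_B|^qdx\Big)^{1/q},\qquad |f|_{BMO(B)}=\sup_{B'\subset B}\osc_2(f;B'),
\]
where $B'$ runs over balls. By the John-Nirenberg inequality and the extension theorem of \cite{jon}, this seminorm is equivalent to the one in \cite{cw}, and the exponent $2$ may be replaced by any finite one.

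{\em As in \cite{cw}, the possible blow-up time is $t=0$, and we work in $Q=B(\rho)\times[-\rho,0)$ with no boundary condition.} Let $0<\alpha<1$. A {\em $C^{1,\alpha}$ solution} is a distributional solution of \eqref{euler} such that $v$ and $\nabla v$ are continuous in $Q$, and $\nabla v$ is $\alpha$-H\"older continuous in $x$, uniformly on compact subsets of $Q$. A point $x_0\in B(\rho)$ is {\em regular} if
\[
\int_{-\rho}^0\|\nabla v(t)\|_{L^\infty(B(x_0,r))}dt<+\infty\qquad\text{for some } r>0 .
\]
The other points form the relatively closed {\em singular set} $\Sigma$. A {\em trajectory ending at $x_0$} is a solution $X:[t_*,0)\to B(\rho)$ of $X'=v(X,t)$ with $X(t)\to x_0$ as $t\to0$. For such $X$ and small $r$ we set
\[
E_q(r)=\int_{t_*}^0\osc_q\big(\omega(t);B(X(t),r)\big)\,dt .
\]
This quantity is invariant under Galilean transformations and under both scalings of \eqref{euler}. Our main result is the following.

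\begin{thm}\label{main}
There is an absolute constant $\var_*>0$ with the following property. Let $v\in L^1(Q)$ be a $C^{1,\alpha}$ solution, and let $x_0\in B(\rho)$. Suppose that for one trajectory ending at $x_0$
\begin{equation}\label{crit}
\limsup_{r\to0}E_3(r)<\var_*\alpha,
\end{equation}
or, more generally, that for some $k_0$
\begin{equation}\label{crit2}
\liminf_{N\to\infty}\frac1N\sum_{k=k_0}^NE_3(2^{-k})<\var_*\alpha .
\end{equation}
Then $x_0$ is regular. Moreover, there are $r,C>0$ such that for $-\rho\le t<0$
\begin{equation}\label{concl}
\|\omega(t)\|_{C^\alpha(B(x_0,r))}\le C,\qquad \|v(t)\|_{C^{1,\alpha}(B(x_0,r))}\le C\big(1+\|v(t)\|_{L^1(B(\rho))}\big).
\end{equation}
If $v\in L^\infty_{loc}([-\rho,0);W^{2,q}(B(\rho)))$, $3<q<+\infty$, then \eqref{concl} also holds with $W^{1,q}$ and $W^{2,q}$ in place of $C^\alpha$ and $C^{1,\alpha}$.
\end{thm}

Conversely, \eqref{concl} implies $E_3(r)\to0$. Thus \eqref{crit} is necessary and sufficient for regularity. Theorem \ref{main} is an analogue for \eqref{euler} of the $\var$-regularity theorem of Caffarelli, Kohn and Nirenberg \cite{ckn}. We deduce it from a lower bound which every singularity obeys at every small scale.

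\begin{thm}\label{vel}
There is an absolute constant $c_*>0$ with the following property. Let $v$ be a $C^{1,\alpha}$ solution, and let $X$ be a trajectory ending at a point of $\Sigma$. Then there are times $t_k\nearrow0$ such that for all large $k$
\begin{equation}\label{low}
\int_{t_k}^{t_{k+1}}|v(t)|_{BMO(B(X(t),2^{-k}))}\,dt\ge c_*\alpha\,2^{-k}.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let $v\in L^1(Q)$ be a $C^{1,\alpha}$ solution.
\begin{itemize}
\item[(i)] If $\int_{-\rho}^0|\omega(t)|_{BMO(B(\rho))}dt<+\infty$, then $\Sigma=\emptyset$.
\item[(ii)] Let $|v(x,t)-v(y,t)|\le a(t)\varphi(|x-y|)$ in $Q$, where $a\in L^1(-\rho,0)$, and $\varphi$ is positive and nondecreasing on $(0,+\infty)$ with $\int_0^1ds/\varphi(s)=+\infty$. Then $\Sigma=\emptyset$.
\item[(iii)] If $\omega\in L^1(-\rho,0;L^3(B(\rho)))$, then $\Sigma$ has Lebesgue measure zero.
\end{itemize}
\end{cor}

Part (i), together with \eqref{concl}, contains the theorems of \cite{cw,cw2}. Part (ii) with $\varphi(s)=s\log(e+1/s)$ localizes the criterion of \cite{kot}, and Remark \ref{plan} localizes that of \cite{pla}. Neither Theorem \ref{main} nor part (iii) holds with an exponent below $3$.

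\begin{thm}\label{ex}
There is a solution of \eqref{euler} in $B(1)\times[-1,0)$ such that, for all $s<+\infty$ and all $1\le q<3$,
\[
v\in C([-1,0);W^{2,s}(B(1)))\cap L^\infty(-1,0;L^s(B(1))),\qquad \omega\in L^\infty(-1,0;L^q(B(1))),
\]
and $\Sigma=B(1)$. It has trajectories ending in $B(1)$ along which $E_q(r)\to0$ as $r\to0$ for all $q<3$.
\end{thm}

\begin{rem}
The hypothesis $v\in L^1(Q)$ cannot be dropped. The field $v=\frac1{-2t}(-x_1-x_2,\,x_1-x_2,\,2x_3)$ solves \eqref{euler} with $\omega=e_3/(-t)$, so $E_3\equiv0$, while every point is singular. Elgindi's solutions show that the threshold in \eqref{crit} has the right order as $\alpha\to0$, and that the trajectory cannot be replaced by the fixed point $x_0$ (Remark \ref{elgrem}). For merely $C^1$ solutions the criterion fails by the example of Yang \cite{yan}. We do not treat boundary points. The solution of Theorem \ref{ex} is local, and we make no claim about $q<3$ for the Cauchy problem in $\R^3$.
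\end{rem}

The paper is organized as follows. Section 2 contains local elliptic inequalities. In Section 3 we show that the rotational part of the energy travels with a speed controlled by the $BMO$ norm of the velocity, rather than by its maximum. This is the step which gives the endpoint $q=3$. Removing a harmonic gradient from the local energy is the idea of Wolf's local pressure \cite{wol,cw3}, and we combine it with an iteration of De Giorgi type. In Section 4 we prove Theorem \ref{vel}. As in \cite{cw}, we use balls which shrink faster than the fluid can enter. The new point is that the oscillation of the vorticity in such a ball stays below the size of the vorticity at its center. Section 5 completes the proofs of Theorem \ref{main} and Corollary \ref{cor}, and Section 6 contains the examples. The estimates \eqref{concl} are proved in Appendix A.

\section{Local estimates of the velocity gradient}

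In Sections 2--4, $C$ denotes absolute constants. We use \eqref{euler} only through $\nabla\cdot v=0$ and the vorticity equation
\begin{equation}\label{vort}
\partial_t\omega+\nabla\times\big((v\cdot\nabla)v\big)=0,\qquad\text{that is,}\qquad\partial_t\omega+v\cdot\nabla\omega=\omega\cdot\nabla v .
\end{equation}
Since $v$ and $\nabla v$ are continuous, the second form holds along every trajectory. The flow preserves volume. Let $\Gamma(x)=1/(4\pi|x|)$.

\begin{lem}\label{ell}
Let $v\in C^1(\overline{B(x,R)})$ with $\nabla\cdot v=0$. Set $B_k=B(x,2^{-k}R)$, $o_k=\osc_3(\omega;B_k)$ and $A=R^{-1}\fint_{B_0}|v|$. Then for all $n\ge0$
\begin{align}
\Big(\fint_{B_{n+2}}|\nabla v|^3\Big)^{1/3}&\le C\Big(A+\sum_{k=0}^no_k\Big),\label{e1}\\
\osc_3(\nabla v;B_{n+2})&\le C\Big(2^{-n}A+\sum_{k=0}^n2^{k-n}o_k\Big).\label{e2}
\end{align}
\end{lem}

{\bf Proof}: We may take $x=0$ and $R=1$. Let $\chi\in C_c^\infty(B_0)$ equal $1$ on $B_1$, and let $\chi_k=\chi(2^k\cdot)$. Put $\zeta_k=\chi_k-\chi_{k+1}$ for $k<n$, and $\zeta_n=\chi_n$. Since $-\Delta v=\nabla\times\omega$, we have
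\[
\chi v=u_*+\sum_{k=0}^nu_k,\qquad u_*=\Gamma*\big(v\Delta\chi-2\partial_j(v\,\partial_j\chi)\big),
\]
where, with $\omega_k=\omega-\omega_{B_k}$,
\[
u_k=\Gamma*(\zeta_k\nabla\times\omega)=\Gamma*\big(\nabla\times(\zeta_k\omega_k)-\nabla\zeta_k\times\omega_k\big).
\]
On $B_2$ we have $|\nabla u_*|+|\nabla^2u_*|\le CA$. For $k<n$ the function $\zeta_k$ vanishes on $B_{k+2}$. Hence $|\nabla u_k|+2^{-k}|\nabla^2u_k|\le Co_k$ on $B_{k+3}\supset B_{n+2}$. Finally, $\fint_{B_{n+2}}|\nabla u_n|^3\le Co_n^3$ by the Calder\'on-Zygmund inequality. Summation gives both assertions. \pfend

We shall also use the Kozono-Taniuchi inequality \cite{kt1} in the local form of \cite[Lemma 4.2]{cw}. For a ball $B$ with radius in $[\frac12,1]$ it gives
\begin{equation}\label{kt}
\|u\|_{L^4(B)}^2\le C\|u\|_{L^2(B)}\big(|u|_{BMO(B)}+\|u\|_{L^2(B)}\big).
\end{equation}

\section{Local estimates of the rotational energy}

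For a divergence free field $v$ in a ball $B$ we define
\[
e(v;B)=\min_{\psi\in W^{1,2}(B)}\int_B|v-\nabla\psi|^2dx .
\]
This quantity increases with $B$. The optimal $H=\nabla\psi$ is the orthogonal projection of $v$ onto the gradients. It is the gradient of a harmonic function, and we call it the {\em harmonic part} of $v$ in $B$. Taking $\psi(y)=\int_0^1v(sy)\cdot y\,ds$, for which $v-\nabla\psi=\int_0^1s\,\omega(sy)\times y\,ds$, we find after a translation
\begin{equation}\label{poin}
e(v;B(x,h))\le Ch^5\|\omega\|_{L^\infty(B(x,h))}^2 .
\end{equation}
The aim of this section is the following theorem.

\begin{thm}\label{speed}
There is an absolute constant $\var_0>0$ with the following property. Let $B=B(x,h)$, let $I$ be a compact interval, and let $v$ solve \eqref{euler}, with $v$ and $\nabla v$ continuous on $\overline B\times I$. If
\begin{equation}\label{small}
\int_I\big(|v(t)|_{BMO(B)}+h^{-3/2}\|v(t)\|_{L^2(B)}\big)dt\le\var_0h,
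\end{equation}
then $e(v(t);B(x,h/2))\le16\,e(v(s);B)$ for all $s,t\in I$.
\end{thm}

By translation and scaling we may assume $B=B(1)$, and from now on $h$ denotes other lengths. We write $I=[t_0,t_1]$ and $e(R,t)=e(v(t);B(R))$. A {\em majorant} is a positive continuous function $b$ on $I$ with
\[
b(t)\ge|v(t)|_{BMO(B(1))}+\|v(t)\|_{L^2(B(1))}.
\]
We first prove two lemmas, in which \eqref{small} is not assumed.

\begin{lem}\label{step}
There is an absolute constant $K_0$ with the following property. Let $M$ be a majorant, $V=K_0M$ and $h>0$. Suppose that $R(t)=R(t_0)-\int_{t_0}^tV\,ds$ takes its values in $[\frac12,1-h]$. Let $H(t)$ be the gradient of a harmonic function in $B^+(t)=B(R(t)+h)$, with $|H|\le M$ there. Assume that $H$ and $\nabla H$ are continuous in $(x,t)$ up to the boundary. Then for $t\in I$ and $0<\ell<R(t)$
\begin{equation}\label{stepi}
\begin{aligned}
&\ell\,e(R(t)-\ell,t)+\frac12\int_{t_0}^tV\,e(R(s),s)\,ds\\
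&\qquad\le e(R(t_0),t_0)+\frac18\int_{t_0}^tV\|v-H\|_{L^2(B^+(s))}^2ds .
\end{aligned}
\end{equation}
\end{lem}

{\bf Proof}: Let $B(t)=B(R(t))$, $u=v-H$, and $\|u\|=\|u\|_{L^2(B^+(t))}$. Define
\[
F=1_{B^+(t)}(v\otimes v-H\otimes H),\qquad \pi=\Gamma*\partial_i\partial_jF_{ij}.
\]
By \eqref{kt} we have $\|u\|_{L^4(B^+(t))}^2\le CM\|u\|$. Therefore
\begin{equation}\label{quad}
\|\pi\|_{L^2}\le\|F\|_{L^2}\le CM\|u\|,\qquad\int_{B^+(t)}|v||u|^2dx\le CM\|u\|^2 .
\end{equation}
In $B^+(t)$ the field $f=\nabla\cdot F=v\cdot\nabla u+u\cdot\nabla H$ is bounded, and $-\Delta\pi=\nabla\cdot f$. By Caccioppoli's inequality, $\|\nabla\pi(t)\|_{L^2(B(t))}$ is bounded on $I$. The size of this bound will not matter.

Let $w_0$ be $v(t_0)$ minus its harmonic part in $B(t_0)$. As the balls shrink, we may define
\[
w(t)=w_0-\int_{t_0}^t(f+\nabla\pi)\,ds\qquad\text{in }B(t).
\]
Then $\nabla\cdot w=0$. Since $H\cdot\nabla H$ is a gradient, \eqref{vort} gives $\nabla\times w=\omega$. Hence $v-w$ and $g=u-w$ are gradients of harmonic functions in $B(t)$. In particular,
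\begin{equation}\label{wdom}
e(R',t)\le\|w(t)\|_{L^2(B(R'))}^2\qquad\text{for }R'\le R(t).
\end{equation}
Put $\phi=(R(t)-|x|)_+$ and $\|w\|=\|w\|_{L^2(B(t))}$. For almost every $t$,
\[
\frac d{dt}\int\phi|w|^2dx+V\|w\|^2=-2\int\phi\,(u\cdot f-g\cdot f+w\cdot\nabla\pi)\,dx .
\]
We estimate the three terms on the right. Since $H$ is harmonic, $\phi|\nabla H|\le CM$, and so by \eqref{quad}
\[
\Big|\int\phi\,u\cdot f\Big|=\Big|-\frac12\int|u|^2v\cdot\nabla\phi+\int\phi\,u\cdot(u\cdot\nabla H)\Big|\le CM\|u\|^2 .
\]
Since $g$ is harmonic and square integrable, Caccioppoli's identity shows that $\phi g\in W^{1,2}_0(B(t))$ and $\|\nabla(\phi g)\|_{L^2}=\|g\|_{L^2(B(t))}$. Thus
\[
\Big|\int\phi\,g\cdot f\Big|=\Big|\int\nabla(\phi g):F\Big|\le CM\|u\|(\|u\|+\|w\|).
\]
Finally, $|\int\phi\,w\cdot\nabla\pi|=|\int\pi\,w\cdot\nabla\phi|\le CM\|u\|\|w\|$. For $K_0$ large, Young's inequality yields
\[
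\frac d{dt}\int\phi|w|^2dx+\frac V2\|w\|^2\le\frac V8\|u\|^2 .
\]
We integrate in time, and use \eqref{wdom} together with $\phi\le1$ and $\phi\ge\ell$ on $B(R(t)-\ell)$. This gives \eqref{stepi}. \pfend

\begin{lem}\label{iter}
There is an absolute constant $\var_1>0$ with the following property. Let $0<h\le\frac14$ and $\frac12+h\le R\le1$. Let $b$ be a majorant such that
\[
\int_Ib\,dt\le\var_1h^3,\qquad \sup_{t\in I}e(R,t)\le\min_Ib^2 .
\]
Then $e(R-h,t)\le4h^{-1}e(R,s)$ for all $s,t\in I$.
\end{lem}

{\bf Proof}: The hypotheses are inherited by subintervals and are invariant under the time reversal $v\mapsto-v(x,-t)$. So we may assume $s=t_0$. Let $\beta=\min_Ib$, and let $\eta\in(0,\beta]$ be any number with $\eta^2\ge e(R,t_0)$. Let $J\ge0$ be the integer with $\eta\le2^{-J}\beta<2\eta$.

We set $M=C_2h^{-2}b$ and $V=K_0M$, where the absolute constant $C_2\ge1$ is fixed below. Taking $\var_1=1/(4K_0C_2)$, we have $\int_IV\le h/4$. Define
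\[
h_j=\frac h{24(j+1)^2},\qquad R_j(t)=R-3\sum_{i<j}h_i-\int_{t_0}^tV\,ds\ \ge\ R-\frac h2,
\]
\[
S_j=\sup_{t\in I}e(R_j(t),t),\qquad D_j=\int_IV\,e(R_j(t),t)\,dt .
\]
Let $H_j(t)$ be the harmonic part of $v(t)$ in $B(R_j(t))$. After rescaling to the unit ball it is continuous in $t$ with values in $L^2$. Hence $H_j$ and $\nabla H_j$ are continuous in $(x,t)$ for $|x|\le R_j(t)-h_j$. We claim that for $0\le j\le J$
\begin{equation}\label{ind}
D_j\le3\eta^2+4^{-j}\beta^2,\qquad S_j\le8h_j^{-1}4^{-j}\beta^2,\qquad|H_j|\le M\ \text{ in }B(R_j-h_j).
\end{equation}
For $j=0$ the first two bounds follow from the hypothesis. The mean value inequality gives $|H_0|\le Ch^{-3/2}b$ in $B(R_0-h_0)$.

Suppose that \eqref{ind} holds up to some $j<J$. We apply Lemma \ref{step} with the radius $R_j-2h_j$, with $H=H_j$, and with $h_j$ in place of both $h$ and $\ell$. This gives
\[
h_jS_{j+1}\le\eta^2+\tfrac18D_j,\qquad D_{j+1}\le2\eta^2+\tfrac14D_j .
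\]
Since $\eta^2\le4^{-j}\beta^2$, the first two bounds in \eqref{ind} follow for $j+1$. For $i\le j$ we have $\|H_{i+1}-H_i\|_{L^2(B(R_{i+1}))}\le2S_i^{1/2}$. By the mean value inequality, in $B(R_{j+1}-h_{j+1})$,
\[
|H_{j+1}|\le Ch^{-3/2}b+C\sum_{i\le j}h_{i+1}^{-3/2}S_i^{1/2}\le Ch^{-2}b\sum_{i\ge0}(i+1)^42^{-i}.
\]
The constant here does not depend on $C_2$, and we choose $C_2$ so that the right-hand side is at most $M$. This proves \eqref{ind}.

Now $D_J\le7\eta^2$ and $R_J-2h_J\ge R-h/2$. We apply Lemma \ref{step} as before with $j=J$, but with $\ell=h/2$. It gives $\frac h2e(R-h,t)\le2\eta^2$. Letting $\eta^2\to e(R,t_0)$, we obtain the assertion. \pfend

Condition \eqref{small} does not compare the values of a majorant at different times. We obtain the second hypothesis of Lemma \ref{iter} by an induction over time intervals, running the equation in both directions.

\medskip
{\bf Proof of Theorem \ref{speed}}: Let $\var_0=2^{-27}\var_1$, and choose a majorant with $\int_Ib\le2\var_0$. Bisect $I$ repeatedly with respect to the measure $b\,dt$. Each of the closed intervals $J$ of generation $n$ then satisfies $\int_Jb\le2^{1-n}\var_0$. Set
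\[
h_n=2^{-6-n/4},\qquad L_n=\frac4{h_n},\qquad\rho_n=1-2\sum_{i\ge n}h_i\ \ge\ \frac34 .
\]
We claim that for every $J$ of generation $n$
\begin{equation}\label{dyad}
\sup_{t\in J}e(\rho_n,t)\le L_n^2\min_Jb^2 .
\end{equation}
This is true for all large $n$, because $e(1,t)\le\max_Ib^2$ and $L_n\to+\infty$.

Assume \eqref{dyad} for $n+1$. Let $J$ be of generation $n$, with halves $J'$, $J''$ and their common endpoint $\tau$. We may suppose that $b$ attains its minimum over $J$ at $s\in J'$. On each half, the majorant $L_{n+1}b$ has integral at most $\var_1h_n^3$. So Lemma \ref{iter} applies there with $h=h_n$, both for $R=\rho_{n+1}$ and for $R=\rho_{n+1}-h_n$. It gives
\begin{align*}
e(\rho_{n+1}-h_n,t)&\le L_n\,e(\rho_{n+1},s)\le L_nb(s)^2&&(t\in J'),\\
e(\rho_{n+1}-2h_n,t)&\le L_n\,e(\rho_{n+1}-h_n,\tau)\le L_n^2b(s)^2&&(t\in J'').
\end{align*}
As $\rho_{n+1}-2h_n=\rho_n$, this is \eqref{dyad} for $n$.

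By \eqref{dyad} with $n=0$, Lemma \ref{iter} applies on $I$ with the majorant $L_0b$, $R=\frac34$ and $h=\frac14$. Hence $e(\frac12,t)\le16\,e(\frac34,s)\le16\,e(1,s)$. \pfend

\section{Proof of Theorem \ref{vel}}

The change of frame $v\mapsto v(x+X(t),t)-X'(t)$ preserves \eqref{vort}. We may therefore assume that $X\equiv0$ and $v(0,t)=0$, and that $v$ is defined near $\overline{B(2r_0)}\times[t_*,0)$. The radius $r_0$ will be taken small. Let $K=K_*/\alpha$, where $K_*$ is a large absolute constant, and let $r(t)$ solve
\begin{equation}\label{ode}
r'=-Km,\qquad m(t)=|v(t)|_{BMO(B(2r(t)))}+r(t),\qquad r(t_*)=r_0 .
\end{equation}
The function $(r,t)\mapsto|v(t)|_{BMO(B(2r))}$ is continuous and at most $Cr\|\nabla v(t)\|_{L^\infty(B(2r_0))}$. So Peano's theorem provides a positive solution on $[t_*,0)$.

Let $\gamma=\alpha/2$ and $\sigma(s)=s^{1/2}+\gamma s^\gamma$. For $s>0$ and $0<\theta\le1$ we have
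\begin{equation}\label{sig}
s\sigma'(s)\ge\gamma\sigma(s),\qquad\sigma(\theta s)\ge\theta^{1/2}\sigma(s),\qquad\sum_{k\ge0}\sigma(2^{-k})\le C .
\end{equation}
We write $d=r(t)-|x|$ and define
\[
W(t)=1+|\omega(0,t)|,\qquad\Psi(x,\ell,t)=W\Big(\frac rd\Big)^{1/2}\sigma\Big(\frac\ell d\Big),
\]
\[
N(t)=\sup_{|x|<r,\ 0<\ell\le d/2}\frac{\osc_3(\omega(t);B(x,\ell))}{\Psi(x,\ell,t)},\qquad\mu(t)=\frac{\|v(t)\|_{L^\infty(B(r))}}{m(t)} .
\]
Both $N$ and $\mu$ are continuous. For $N$ this holds because, by interpolation, $t\mapsto\omega(r(t)\,\cdot\,,t)$ is continuous with values in $C^\gamma(\overline{B(1)})$, and $NW$ is a bounded seminorm on this space.

We shall fix absolute constants $\eta$, $C_1$ and $K_*$, in this order. We then take $r_0$ so small that
\begin{equation}\label{init}
N(t_*)\le\eta/8,\qquad|\omega(\cdot,t_*)|\le2W(t_*)\ \text{ in }B(2r_0),
\end{equation}
which is possible since $\omega(t_*)$ is $\alpha$-H\"older continuous. We claim that
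\begin{equation}\label{boot}
N(t)\le\eta,\qquad\mu(t)\le C_1\qquad\text{for all }t\in[t_*,0).
\end{equation}
We assume that $N\le2\eta$ and $\mu\le2C_1$ on an interval $[t_*,t_1]$, and prove \eqref{boot} there. At $t=t_*$ the argument of Step 2 does not use the assumption on $\mu$, so \eqref{boot} holds initially, and the claim follows by continuity. Below, $C'$ denotes constants which may depend on $C_1$, but not on $K_*$, $\alpha$ or $v$.

\medskip
{\em Step 1. Pointwise bounds.} Let $|x|<r$ and $|y-x|\le d/4$. We sum the oscillations of $\omega$ over the balls $B(y,2^{-k}d/4)$ and compare with the mean over $B(x,d/2)$. By \eqref{sig} this gives
\[
|\omega(y)-\omega(x)|\le C\eta W(r/d)^{1/2}.
\]
We apply this along a chain of points on the segment from $x$ to $0$, whose distances to $\partial B(r)$ grow by the factor $5/4$. For a suitable absolute $\eta\le1$ we get
\begin{equation}\label{om}
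|\omega(x,t)-\omega(0,t)|\le\tfrac12W(r/d)^{1/2},\qquad|\omega(x,t)|\le2W(r/d)^{1/2}.
\end{equation}
Let $\chi\ge0$ be a smooth function with integral one and support in $B(r/2)$, such that $|\nabla\chi|\le Cr^{-4}$. Integration by parts gives $|\int\chi\omega|\le Cm/r$. By \eqref{om} we then have $W\le1+Cm/r+W/\sqrt2$. Since $m\ge r$, it follows that
\begin{equation}\label{W}
rW\le Cm .
\end{equation}
Now we apply Lemma \ref{ell} in $B(x,d/2)$. There $A\le C'm/d$, and $o_k\le C(m/d)\sigma(2^{-k})$ by \eqref{W}. Using \eqref{sig}, we obtain for $0<\ell\le d/2$
\begin{equation}\label{grad}
|\nabla v(x,t)|\le C'\frac md,\qquad\osc_3(\nabla v(t);B(x,\ell))\le C'\frac md\,\sigma\Big(\frac\ell d\Big).
\end{equation}
(For $\ell\ge d/8$ the second bound follows from the first.) In particular, \eqref{vort} at $x=0$ gives
\begin{equation}\label{Wp}
|W'|\le C'\frac mrW=\frac{C'}K\frac{|r'|}rW .
\end{equation}

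\medskip
{\em Step 2. The bound for $\mu$.} Fix $t\in[t_*,t_1]$, and write $r=r(t)$, $m=m(t)$, $W=W(t)$. Let $|x|\le r$ and $0<h\le r/2$. Let $s$ be the first time in $[t_*,t]$ at which $r(s)\le r+2h$. Then $r(s)\le2r$. For $K_*$ large, \eqref{Wp} gives $W(s)\le2W$.

If $s>t_*$, the ball $B(x,h)$ lies at distance at least $h$ from $\partial B(r(s))$, and we use \eqref{om}. If $s=t_*$, we use \eqref{init}. In both cases
\begin{equation}\label{past}
\|\omega(s)\|_{L^\infty(B(x,h))}\le CW(r/h)^{1/2}.
\end{equation}
Let $\tau\in[s,t]$. The ball $B(x,h)$ is contained in $B(2r(\tau))$, and it contains a ball of radius $h/2$ on which $|v(\tau)|\le2C_1m(\tau)$. Hence
\[
\int_s^t\big(|v|_{BMO(B(x,h))}+h^{-3/2}\|v\|_{L^2(B(x,h))}\big)d\tau\le C'\int_s^tm(\tau)\,d\tau\le\frac{2C'}Kh .
\]
For $K_*$ large this is at most $\var_0h$. Theorem \ref{speed}, \eqref{poin} and \eqref{past} now give, after replacing $h/2$ by $h$,
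\[
e(v(t);B(x,h))\le Ch^4rW^2\qquad\text{for }0<h\le r/4,
\]
with an absolute constant.

Let $o(h)=\osc_2(v(t);B(x,h))$. Following Campanato, we compare $v(t)$ with its harmonic part in $B(x,h)$. For $0<\theta\le\frac12$ we find
\[
o(\theta h)\le C\theta\,o(h)+C\theta^{-3/2}W(hr)^{1/2}.
\]
We fix $\theta$ with $C\theta\le\frac12$ and sum over $h=\theta^kr/4$. Together with \eqref{W} this yields
\[
|v(x,t)-v(t)_{B(x,r/4)}|\le C\sum_{k\ge0}o(\theta^kr/4)\le C(m+rW)\le Cm .
\]
Moreover, $|v(t)_{B(x,r/4)}-v(t)_{B(2r)}|\le Cm$. These bounds also hold at $x=0$, where $v$ vanishes. Therefore $\mu(t)$ is bounded by an absolute constant, which we take as $C_1$.

\medskip
{\em Step 3. The bound for $N$.} Fix $t\in[t_*,t_1]$, $|x|<r(t)$ and $0<\ell\le d/2$. For $s\le t$ let $x(s)$ be the trajectory with $x(t)=x$, and put $d(s)=r(s)-|x(s)|$. For almost every $s$ we have $d'\le-(K-2C_1)m<0$. So the trajectory stays in $B(r(s))$ down to $s=t_*$.

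Let $\Lambda=m(s)/d(s)$. By \eqref{grad} there is $C_3=C'$ with $|\nabla v|\le C_3\Lambda$ on $B(x(s),d(s)/2)$. Define $\ell(s)$ by $\ell'=-C_3\Lambda\ell$ and $\ell(t)=\ell$. For $K_*$ large, and since $d\le r$,
\[
\Big(\log\frac\ell d\Big)'\ge\frac K2\Lambda,\qquad\Big(\log\frac rd\Big)'\ge-2C_1\Lambda,\qquad(\log W)'\ge-C'\Lambda .
\]
In particular $\ell(s)\le d(s)/2$ for $s\le t$. Let $\Phi(s)=\ell(s)\Psi(x(s),\ell(s),s)$. By \eqref{sig} and $\gamma K=K_*/2$,
\begin{equation}\label{Phi}
\Phi'\ge\Big(\frac{K_*}4-C'\Big)\Lambda\Phi\ge\frac{K_*}8\Lambda\Phi .
\end{equation}
Write $B_s=B(x(s),\ell(s))$ and $f=\omega\cdot\nabla v$. From \eqref{om}, \eqref{grad} and $N\le2\eta$ we get
\begin{align*}
\ell(s)\osc_3(f;B_s)&\le C\ell(s)\big(\|\omega\|_{L^\infty(B_s)}\osc_3(\nabla v;B_s)+\|\nabla v\|_{L^\infty(B_s)}\osc_3(\omega;B_s)\big)\\
&\le C'\Lambda\Phi .
\end{align*}
By the choice of $\ell(s)$, the backward flow maps $B_t$ into $B_s$. We integrate \eqref{vort} along the trajectories ending in $B_t$, and subtract the constant vector $\omega(t_*)_{B_{t_*}}+\int_{t_*}^tf(s)_{B_s}ds$. Since the flow preserves volume, Minkowski's inequality gives
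\[
\ell\,\osc_3(\omega(t);B_t)\le2\ell(t_*)\osc_3(\omega(t_*);B_{t_*})+2\int_{t_*}^t\ell(s)\osc_3(f(s);B_s)\,ds .
\]
By \eqref{init} and \eqref{Phi}, the right-hand side is at most $(\eta/4+C'/K_*)\Phi(t)$. For $K_*$ large we conclude that $N(t)\le\eta$. This proves \eqref{boot}, and so \eqref{grad} holds on $[t_*,0)$.

\medskip
{\em Step 4. Conclusion.} Suppose that $r(t)\to r_*>0$ as $t\to0$. By \eqref{ode} the function $m$ is integrable, and by \eqref{grad} so is $\|\nabla v(t)\|_{L^\infty(B(r_*/2))}$. In the original frame, this ball contains a fixed neighborhood of the endpoint of $X$ for $t$ near $0$. The endpoint is then regular, contrary to the hypothesis.

Hence $r(t)\searrow0$, and for large $k$ we may define $t_k$ by $2r(t_k)=2^{-k}$. Then $t_k\nearrow0$, and \eqref{ode} gives
\[
2^{-k-2}\le K\int_{t_k}^{t_{k+1}}|v(t)|_{BMO(B(2^{-k}))}dt+K2^{-k}(t_{k+1}-t_k).
\]
For large $k$ the last term is at most $2^{-k-3}$. This proves \eqref{low} with $c_*=1/(8K_*)$. \pfend

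\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

{\bf Proof of Theorem \ref{main}}: Clearly \eqref{crit} implies \eqref{crit2}. Suppose that $x_0\in\Sigma$. Let $B_k=B(X(t),2^{-k})$, and fix $k_1\ge k_0$ so large that $\overline{B_{k_1}}\subset B(\rho)$ for all $t$, and that \eqref{low} holds for $k\ge k_1$. By Poincar\'e's inequality and \eqref{e1}, for $k_1+2\le k\le N$,
\[
2^k|v(t)|_{BMO(B_k)}\le C2^k\|\nabla v(t)\|_{L^3(B_k)}\le C2^{4k_1}\|v(t)\|_{L^1(B(\rho))}+C\sum_{j=k_1}^N\osc_3(\omega(t);B_j).
\]
We integrate over $(t_k,t_{k+1})$ and sum over $k$. As these intervals are disjoint, \eqref{low} gives
\[
c_*\alpha(N-k_1-1)\le C2^{4k_1}\|v\|_{L^1(Q)}+C\sum_{j=k_1}^NE_3(2^{-j})
\]
with an absolute constant $C$. Dividing by $N$, we contradict \eqref{crit2} if $\var_*=c_*/C$. So $x_0$ is regular. The remaining assertions follow from Lemma \ref{pers}. \pfend

\begin{rem}\label{plan}
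Let $\chi\in C_c^\infty(B(\rho))$ equal $1$ near $x_0$, and let $\Delta_j$, $j\ge0$, be the Littlewood-Paley projections. Near $x_0$, the field $v$ differs from $\nabla\times\Gamma*(\chi\omega)$ by a harmonic one. For $t$ near $0$ and large $k$, Bernstein's inequality therefore gives
\[
2^k|v(t)|_{BMO(B_k)}\le C_\chi\|v(t)\|_{L^1(B(\rho))}+C\sum_{j\ge0}\min(1,2^{k-j})\|\Delta_j(\chi\omega(t))\|_{L^\infty}.
\]
Each term has a finite time integral, since $v\in L^1(Q)$. The same summation shows that, with a possibly smaller $\var_*$, condition \eqref{crit} may be replaced by
\[
\limsup_{j\to\infty}\int_{-\rho}^0\|\Delta_j(\chi\omega(t))\|_{L^\infty}dt<\var_*\alpha .
\]
\end{rem}

The next lemma uses the maximal function along single trajectories, as is done for Sobolev vector fields in \cite{car}.

\begin{lem}\label{ae}
Let $v\in L^1(Q)$ be a $C^{1,\alpha}$ solution with $\omega\in L^1(-\rho,0;L^q(B(\rho)))$, $1<q<+\infty$. Let $0<r<r+\delta<\rho$ and $-\rho\le t_*<0$. Let $G$ be the set of $y\in B(r)$ for which the trajectory $X(t;y)$ with $X(t_*;y)=y$ exists on $[t_*,0)$ and has length less than $\delta$. Then
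\[
|B(r)\setminus G|\le\delta^{-1}\|v\|_{L^1(B(\rho)\times(t_*,0))},
\]
and for almost every $y\in G$ we have $E_q(s)\to0$ as $s\to0$ along $X(\cdot\,;y)$.
\end{lem}

{\bf Proof}: Stop each trajectory at the time $T(y)$ at which its length reaches $\delta$, and put $T(y)=0$ if this does not happen before time $0$. The flow is injective and preserves volume. So for $f\ge0$
\[
\int_{B(r)}\int_{t_*}^{T(y)}f(X(t;y),t)\,dt\,dy\le\int_{t_*}^0\int_{B(\rho)}f\,dx\,dt .
\]
With $f=|v|$, Chebyshev's inequality gives the first assertion.

Next take $f=(\mathcal M(1_{B(\rho)}|\omega|^q))^{1/q}$, where $\mathcal M$ is the Hardy-Littlewood maximal operator in $x$. By the weak type $(1,1)$ inequality and $q>1$, we have $\|f(t)\|_{L^1(B(\rho))}\le C_{q,\rho}\|\omega(t)\|_{L^q(B(\rho))}$. Hence $f(X(t;y),t)$ is integrable in $t$ for almost every $y\in G$. The integrand of $E_q(s)$ is at most $2f(X(t;y),t)$, and it tends to zero as $s\to0$ for each $t<0$. Dominated convergence completes the proof. \pfend

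{\bf Proof of Corollary \ref{cor}}: In cases (i) and (ii) we have $v\in L^1(-\rho,0;L^\infty(B(r)))$ for every $r<\rho$. In case (ii) this is immediate. In case (i), \eqref{e1} and Poincar\'e's inequality give
\[
|v_{B_{n+3}}-v_{B_{n+2}}|\le C2^{-n}R\big(A+(n+1)|\omega|_{BMO(B(\rho))}\big)
\]
in the notation of Lemma \ref{ell}, and we sum over $n$.

Given $x_0\in B(\rho)$, let $X_n$ be the trajectory with $X_n(-1/n)=x_0$. For $t_*$ near $0$, $|x_0|<r<\rho$ and $t_*\le t\le-1/n$, we have $|X_n(t)-x_0|\le\int_t^0\|v\|_{L^\infty(B(r))}ds$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a trajectory ending at $x_0$.

In case (i), dominated convergence gives $E_3(r)\to0$, and Theorem \ref{main} applies. In case (ii), if $x_0\in\Sigma$, then \eqref{low} gives
\[
\int_{t_k}^{t_{k+1}}a\,dt\ge\frac{c_*\alpha2^{-k}}{\varphi(2^{1-k})}
\]
for all large $k$. The sum of the right-hand sides diverges, which contradicts $a\in L^1$.

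For (iii) we use Lemma \ref{ae} with $q=3$. By Theorem \ref{main}, for almost every $y\in G$ the trajectory $X(t;y)$ converges to a point of the open set $O=B(r+\delta)\setminus\Sigma$. Fatou's lemma and the conservation of volume give
\[
|G|\le\liminf_{t\to0}|\{y\in G:X(t;y)\in O\}|\le|O| .
\]
Thus $|\Sigma\cap B(r)|\le|B(r+\delta)|-|G|$. Letting $t_*\to0$ and then $\delta\to0$, we get $|\Sigma\cap B(r)|=0$. \pfend

\section{Optimality of the criterion}

{\bf Proof of Theorem \ref{ex}}: We use a steady vortex ring (see \cite{fb}). By \cite[Theorem 1]{vs}, there is a steady $C^1$ solution of \eqref{euler} in $\R^3$ which tends to a nonzero constant vector at infinity, and whose vorticity is nonzero and compactly supported. In that construction the angular vorticity is a constant multiple of $(x_1^2+x_2^2)^{1/2}\psi_+^p$, where $p>1$ and $\psi$ is the stream function, and its support avoids the axis. So the vorticity is of class $C^1$.

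After a Galilean transformation and scaling, we obtain a field $U$ vanishing at infinity such that $U(x-te_3)$ solves \eqref{euler} and $0\ne\nabla\times U\in C^1_c(B(1))$. By the Biot-Savart law, $U\in W^{2,s}(\R^3)$ for $2\le s<+\infty$.

For $k\ge1$ let $J_k=(-\frac1k,-\frac1{k+1})$, with midpoint $s_k$. Put $c_k=10/|J_k|$ and $\delta_k=c_k^{-k}$. Let $\theta_k\in C_c^\infty(J_k)$ satisfy $0\le\theta_k\le1$, and $\theta_k=1$ where $c_k|t-s_k|\le4$. Let $(y_k)$ be a dense sequence in $B(1)$. We define
\[
v(x,t)=\sum_{k\ge1}\theta_k(t)\,c_k\,U\Big(\frac{x-y_k-c_k(t-s_k)e_3}{\delta_k}\Big).
\]
At each time at most one term is nonzero. When $c_k|t-s_k|<4$, the field $v$ is an exact travelling wave. When $c_k|t-s_k|>3$ for all $k$, it is irrotational in $B(1)$, and \eqref{vort} holds there trivially. These two open sets of times cover $(-1,0)$. Hence $v$ solves \eqref{euler} in $B(1)$.

For $t\in J_k$, $2\le s<+\infty$ and $1\le q<3$,
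\[
\|v(t)\|_{L^s}\le C_sc_k\delta_k^{3/s},\qquad\|\omega(t)\|_{L^q}\le C_qc_k\delta_k^{3/q-1},
\]
and both bounds tend to zero as $k\to\infty$. On the other hand, the maximum of $|\omega(s_k)|$ over $B(y_k,\delta_k)$ is a fixed positive multiple of $c_k/\delta_k$. So $\omega$ is unbounded near every point of $B(1)\times\{0\}$, and $\Sigma=B(1)$ by Lemma \ref{pers}. The last assertion follows from Lemma \ref{ae}, applied with $t_*$ near $0$ to a sequence of exponents $q\nearrow3$. \pfend

\begin{rem}\label{elgrem}
We recall Elgindi's solutions \cite{elg} in the form recorded in \cite[Section 2]{egm}. Let $\tau=-t$. For each small $\kappa>0$ there is a self-similar axisymmetric solution without swirl, with $v(0,t)=0$, whose angular vorticity is $\tau^{-1}F(z,\theta)$. Here $z=(|x|/\tau^\xi)^\kappa$, the product $\kappa\xi$ is close to $1$, $\theta\in[0,\frac\pi2]$ is the latitude, and $F$ is extended as an odd function of $\theta$. Moreover,
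\[
F=c\,\kappa\frac z{(1+z)^2}(\sin\theta\cos^2\theta)^{\kappa/3}+\kappa^2g .
\]
The number $c$ is bounded independently of $\kappa$. So are, for $j\le2$, the $L^2(dz\,d\theta)$ norms of
\[
(1+z^{-1})^2(z\partial_z)^jg\qquad\text{and}\qquad(1+z^{-1})^2(\sin2\theta)^{\frac12-\frac\kappa{20}}(z\partial_z)^j\partial_\theta g .
\]
We apply the one-dimensional Sobolev inequality on dyadic intervals in $z$, and the Cauchy-Schwarz inequality in $\theta$, which costs a factor $C\kappa^{-1/2}$. This shows that $v$ is a $C^{1,\alpha}$ solution with $\alpha=\kappa/20$, and that
\[
|F|\le C\kappa\min(z,z^{-1/2}).
\]
The Biot-Savart law then gives $|v|\le C_\kappa\tau^{\kappa\xi/2-1}|x|^{1-\kappa/2}$, so $v\in L^1(Q)$. The origin is singular. Along $X\equiv0$, the substitution $z=(r/\tau^\xi)^\kappa$ yields
\[
E_3(r)\le C\kappa\int_0^\infty\min(z,z^{-1/2})\frac{dz}z\le C\alpha .
\]
Thus, for small $\alpha$, the threshold in \eqref{crit} is optimal up to an absolute factor.

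Next let $Y(t)=\tau^{\xi/2}e_1$, and consider the solution $\tilde v=v(x-Y(t),t)+Y'(t)$, which also belongs to $L^1(Q)$. Its vorticity satisfies $|\tilde\omega|\le C\tau^{\kappa\xi/2-1}|x-Y(t)|^{-\kappa/2}$. Hence
\[
\sup_{r>0}\osc_3(\tilde\omega(t);B(r))\le C\tau^{\kappa\xi/4-1},
\]
which is integrable in time. By dominated convergence, the analogue of $E_3(r)$ for the fixed balls $B(r)$ tends to zero, although the origin is singular.
\end{rem}

\appendix
\section{Gronwall type estimate at a regular point}

\begin{lem}\label{pers}
Let $v\in L^1(Q)$ be a $C^{1,\alpha}$ solution, and let $x_0$ be regular. Then \eqref{concl} holds, and so does the last assertion of Theorem \ref{main}.
\end{lem}

{\bf Proof}: Let $Y$ stand for $C^\alpha$ or $W^{1,q}$, as the case may be. Constants may now depend on $v$. Choose $B=B(x_0,4R)$ with $\overline B\subset B(\rho)$ such that $g(t)=\|\nabla v(t)\|_{L^\infty(B)}$ is integrable. Since $v\in L^1(Q)$, there is $t_1<0$ with $\int_{t_1}^0\|v\|_{L^\infty(B)}dt<R/2$. During $[t_1,0)$, every trajectory which meets $B(x_0,3R)$ stays in $B$. On these trajectories the flow maps are uniformly bi-Lipschitz, and $\omega$ is bounded by \eqref{vort}.

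Let $\chi(t_1)\in C_c^\infty(B(x_0,2R))$ equal $1$ on $B(x_0,R)$, and let $\chi$ be transported by the flow. Then $\chi(t)$ is uniformly Lipschitz, is supported in $B(x_0,3R)$, and equals $1$ on $B(x_0,R/2)$. Put $y(t)=\|\chi\omega(t)\|_{Y(B)}$. This function is locally bounded on $[t_1,0)$. Integrating the equation for $\chi\omega$ along the flow, we get
\[
y(t)\le Cy(t_1)+C\int_{t_1}^t\|\chi\,\omega\cdot\nabla v\|_{Y(B)}ds .
\]
The divergence of $\chi\partial_iv$ is bounded by $Cg$, and so is $\nabla\times(\chi\partial_iv)-\partial_i(\chi\omega)$. The Schauder or Calder\'on-Zygmund estimate therefore gives $\|\chi\nabla v\|_{Y(B)}\le C(y+g)$. By the product rule and the boundedness of $\omega$,
\[
\|\chi\,\omega\cdot\nabla v\|_{Y(B)}\le C\big(gy+\|\chi\nabla v\|_{Y(B)}+g\big)\le C(1+g)(1+y).
\]
Gronwall's lemma shows that $y$ is bounded on $[t_1,0)$. Hence $\omega(t)$ is bounded in $Y(B(x_0,R/2))$ on $[-\rho,0)$. The bound for $v$ in $B(x_0,R/4)$ follows from the interior estimates for $-\Delta v=\nabla\times\omega$. \pfend

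\end{document}
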